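\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hyp}[theorem]{Hypothesis}

\newcommand{\K}{\mathcal{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\wu}{\triangleleft}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cP}{\mathcal{P}}

\title[Superstability without amalgamation]{Superstability from categoricity without amalgamation or diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

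\begin{abstract}
Boney, Grossberg, VanDieren, and Vasey proved that in a categorical abstract elementary class, weak local character of an independence relation implies strong local character. They assume that amalgamation bases are dense, have universal extensions, and include all limit models. We remove these three assumptions, weaken the local character hypothesis, and allow chains that are only weakly universal. It follows that the Shelah-Villaveces theorem on long splitting chains holds in ZFC. If the categoricity cardinal is $\mu^+$, we also show, in ZFC and for arbitrary $\mu$, that weakly universal chains exist in $\mu$ and that nonsplitting has local character along those of countable cofinality. No club guessing is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}

A first-order theory categorical above the size of its language is superstable. In an abstract elementary class (AEC), superstability is usually expressed with chains: if $\seq{M_i : i \le \alpha}$ is increasing continuous in $\K_\mu$ and each $M_{i+1}$ is universal over $M_i$, then every Galois type over $M_\alpha$ should be independent over some $M_i$. Shelah and Villaveces \cite[Theorem 2.2.1]{sv} derived this for nonsplitting and chains of amalgamation bases from categoricity and no maximal models, using instances of GCH and diamond. Their theorem is a starting point for the study of limit models and good frames \cite{van06, vas19}. We assume familiarity with the basics of AECs, as in \cite{baldwin}.

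\subsection{The amalgamation hypotheses}

Boney, Grossberg, VanDieren, and Vasey repaired the proof in \cite{sv} and extended it to abstract independence relations. Their result is as follows (the local character properties are recalled in Section \ref{main-sec}).

\begin{fact}[{\cite[Theorem 3]{bgvv}}]\label{bgvv-fact}
Let $\K$ be an AEC and $\mu \ge \LS(\K)$. Assume:
\begin{enumerate}
\item[(A1)] Every model in $\K_\mu$ extends to an amalgamation base in $\K_\mu$.
\item[(A2)] Every amalgamation base in $\K_\mu$ has a universal extension in $\K_\mu$ that is an amalgamation base.
\item[(A3)] Limit models in $\K_\mu$ are amalgamation bases.
\item[(EM)] There is an Ehrenfeucht-Mostowski blueprint $\Phi$ for $\K$, $|\tau(\Phi)| \le \mu$, such that all models in $\K_{[\mu,\mu^+]}$ embed into $\EM_\tau(\mu^+,\Phi)$.
\end{enumerate}
If an invariant and monotone independence relation on the amalgamation bases of $\K_\mu$ has weak universal local character at some cardinal $\sigma < \mu^+$, then it has strong universal local character at every limit $\alpha < \mu^+$.
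\end{fact}

In a class with no maximal models, (EM) follows in ZFC from categoricity above $\mu$. The published derivations of (A1)--(A3) need more: either amalgamation in $\mu$, or $2^\mu = \mu^+$ together with the weak diamond on $S^{\mu^+}_{\cf \mu}$ (see \cite[Fact 2.10]{bvv}). So without amalgamation, Fact \ref{bgvv-fact} yields superstability only under additional set theory. Among related ZFC results, Baldwin, Laskowski, and Shelah \cite{bls} derive $\omega$-stability from $\aleph_1$-categoricity for atomic classes with a model of size $\beth_1^+$. The recent preprint \cite{oai} proves eventual categoricity, which concerns cardinals above a threshold. Here $\mu$ may be as small as $\LS(\K)$.

\subsection{Statement and discussion of the main theorem}

Only amalgamation bases have universal extensions, so we work with a weaker notion.

\begin{defin}\label{wu-def}\
\begin{enumerate}
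\item For $M \lea M'$ in $\K_\mu$, $M'$ is \emph{weakly universal over $M$}, written $M \wu M'$, if every $N \in \K_\mu$ with $M' \lea N$ embeds into $M'$ over $M$.
\item A \emph{$\wu$-chain} is an increasing continuous chain in $\K_\mu$ in which $M_i \wu M_{i+1}$ for all $i$.
\item A $\wu$-chain $\seq{M_i : i \le \alpha}$, with $\alpha < \mu^+$ a limit, is \emph{admissible} if $\cf \alpha = \omega$ or $M_j$ is an amalgamation base for every limit $j < \alpha$.
\end{enumerate}
\end{defin}

Weakly universal models were considered by Kolman and Shelah \cite{ks} in the presence of a measurable cardinal. The notion is close to the weak amalgamation property of Fra\"iss\'e theory \cite{kubis}. Any increasing continuous chain of limit length in which $M_{i+1}$ is universal over $M_i$ is admissible.

\begin{theorem}[Main Theorem]\label{main}
\emph{If}:
\begin{enumerate}
\item\label{h1} $\K$ is an AEC and $\mu \ge \LS(\K)$.
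\item\label{h2} (EM) holds.
\item\label{h3} $\downarrow$ is an independence relation on a class $\K^\ast \subseteq \K_\mu$ (Definition \ref{indep-def}).
\item\label{h4} $\downarrow$ has local character at $\mu^+$ (Definition \ref{lc-def}).
\end{enumerate}
\emph{Then} for every admissible chain $\seq{M_i : i \le \alpha}$ in $\K^\ast$, every $N \in \K^\ast$ extending $M_\alpha$, and every $a \in N$, there is $i < \alpha$ with $a \downarrow^N_{M_i} M_\alpha$.
\end{theorem}

We compare this with Fact \ref{bgvv-fact}.
\begin{itemize}
\item (A1)--(A3) are not assumed. One may take $\K^\ast = \K_\mu$, and a chain of countable cofinality need not contain any amalgamation base.
\item Hypothesis (\ref{h4}) only forbids forking all the way along a chain of length $\mu^+$. It follows from the hypotheses of Fact \ref{bgvv-fact}, which is therefore a special case. For $\K^\ast = \K_\mu$ it is also necessary for the conclusion (Lemma \ref{weak-lem}).
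\item The proof needs neither club guessing nor a division into cases. Its set-theoretic part is a comparison of Ehrenfeucht-Mostowski terms along a club, an idea taken from \cite{sv} and \cite[Lemma 13]{bgvv}.
\end{itemize}

For nonsplitting, the usual proof of weak local character counts types over a long limit model, and so depends on (A3). We give a different argument. The two relations below are defined in Section \ref{split-sec}. Nonsplitting in our sense implies non-$\mu$-splitting computed in the class of amalgamation bases, which is the relation used in \cite[Remark 7]{bgvv}.

\begin{theorem}\label{instances}
Assume (\ref{h1}) and (\ref{h2}) of Theorem \ref{main}, and let $\K^\ast = \K_\mu$. Then the following have local character at $\mu^+$:
\begin{enumerate}
\item\label{i-coheir} $(<\kappa)$-coheir, if there is an infinite regular cardinal in $[\kappa,\mu]$.
\item\label{i-ab} Nonsplitting, if the union of some $\wu$-chain of length $\omega$ is an amalgamation base.
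\item\label{i-cat} Nonsplitting, if $\K$ is categorical in $\mu^+$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{existence}
Assume (\ref{h1}) and (\ref{h2}) of Theorem \ref{main}. If $\K$ is categorical in $\mu^+$, or if $\mu = \aleph_0$, then every $M \in \K_\mu$ has a weakly universal extension.
\end{theorem}

\begin{corollary}\label{cor}
Let $\K$ be an AEC with arbitrarily large models and let $\LS(\K) \le \mu < \lambda$. Suppose $\K$ is categorical in $\lambda$ and $\K_{<\lambda}$ has no maximal models. Let $\seq{M_i : i \le \alpha}$ be an admissible chain in $\K_\mu$ and $p \in \gS(M_\alpha)$.
\begin{enumerate}
\item If there is an infinite regular cardinal in $[\kappa,\mu]$, then $p$ is a $(<\kappa)$-coheir over some $M_i$, $i < \alpha$.
\item\label{cor-sv} If $M_\omega$ is an amalgamation base, then $p$ does not split over some $M_i$, $i < \alpha$.
\item\label{cor-succ} If $\lambda = \mu^+$, then $p$ does not split over some $M_i$, $i < \alpha$. Moreover every model in $\K_\mu$ begins an admissible chain of length $\omega+1$.
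\end{enumerate}
\end{corollary}
\begin{proof}
The assumptions on $\K$ imply (EM), by the first paragraph of the proof of \cite[Corollary 5]{bgvv}. Now apply Theorems \ref{main}, \ref{instances}, and \ref{existence}.
\end{proof}

Part (\ref{cor-sv}) covers every chain of amalgamation bases with universal steps, so it gives the Shelah-Villaveces theorem with no set-theoretic hypothesis. It also covers every chain with universal steps and $\alpha > \omega$. The first part removes both amalgamation and failure of the weak order property from the coheir case of \cite[Corollary 5]{bgvv}.

\subsection{What is not proved}

Theorem \ref{main} is a statement about whichever admissible chains exist. We do not show that (EM) implies (A1)--(A3) in ZFC. When $\mu$ is uncountable and $\lambda > \mu^+$, we do not even know whether weakly universal extensions must exist. For splitting with $\lambda > \mu^+$, we also leave open the case in which unions of $\wu$-chains of length $\omega$ are not amalgamation bases. Neither reservation applies to Corollary \ref{cor}.(\ref{cor-succ}).

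\section{Proof of the main theorem}\label{main-sec}

\begin{hyp}
For the rest of the paper, $\K$ is an AEC, $\mu \ge \LS(\K)$, and $\Phi$ witnesses (EM). We write $F(I) := \EM_\tau(I,\Phi)$ and $U := F(\mu^+)$.
\end{hyp}

Embeddings are $\K$-embeddings, and an order embedding $I \to J$ induces an embedding $F(I) \to F(J)$. A set or sequence is \emph{small} if it has size at most $\mu$. Equality of Galois types over $A$ is the equivalence relation generated by embeddings that fix $A$. By (EM), $\K_\mu$ has joint embedding and no maximal models. We use the following consequences of Definition \ref{wu-def} freely.

\begin{remark}\label{wu-rmk}\
\begin{enumerate}
\item If $M_0 \lea M \wu M' \lea M''$ are in $\K_\mu$, then $M_0 \wu M''$.
\item If $M \wu M'$, then $M \ne M'$. By joint embedding, every model in $\K_\mu$ embeds into $M'$.
\item $M'$ is universal over $M$ if and only if $M \wu M'$ and $M$ is an amalgamation base.
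\end{enumerate}
\end{remark}

\begin{defin}\label{indep-def}
Let $\K^\ast \subseteq \K_\mu$ be closed under isomorphisms. An \emph{independence relation on $\K^\ast$} is a relation $a \downarrow^N_{M_0} M$, for $M_0 \lea M \lea N$ in $\K^\ast$ and $a \in N$, that is invariant under isomorphisms and monotone in the following sense (all models are in $\K^\ast$):
\begin{enumerate}
\item If $a \downarrow^N_{M_0} M$ and $M_0 \lea M_0' \lea M' \lea M$, then $a \downarrow^N_{M_0'} M'$.
\item If $N \lea N'$, then $a \downarrow^N_{M_0} M$ if and only if $a \downarrow^{N'}_{M_0} M$.
\end{enumerate}
It has \emph{weak} [\emph{strong}] \emph{local character at $\sigma$} if for every $\wu$-chain $\seq{M_i : i \le \sigma}$ in $\K^\ast$, every $N \in \K^\ast$ extending $M_\sigma$, and every $a \in N$, there is $i < \sigma$ with $a \downarrow^N_{M_i} M_{i+1}$ [with $a \downarrow^N_{M_i} M_\sigma$].
\end{defin}

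When $\K^\ast$ is the class of amalgamation bases, these are the universal local character properties of \cite[Definition 6]{bgvv}, by Remark \ref{wu-rmk}.

The union of a $\wu$-chain of length $\mu^+$ will serve as a monster model. It is not known to have automorphisms, so we use embeddings instead.

\begin{defin}
Let $N$ be the union of a $\wu$-chain $\seq{N_i : i < \mu^+}$.
\begin{enumerate}
\item For small $A, \bar b, \bar c$ in $N$, write $\bar b \equiv_A \bar c$ if every $P \lea N$ in $\K_\mu$ containing $A\bar b$ has an embedding into $N$ that fixes $A$ and sends $\bar b$ to $\bar c$. We omit $A$ when it is empty.
\item A \emph{global type} $\p$ is given by elements $\seq{a_i : i < \mu^+}$ of $N$ with $a_j \equiv_{N_i} a_i$ for $i < j$. An element $b$ \emph{realizes $\p$ over $A$} if $b \equiv_A a_i$ for some (equivalently any) $i$ with $A \subseteq N_i$. Global types with the same realizations over all small sets are identified.
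\end{enumerate}
\end{defin}

\begin{lemma}\label{equiv-lem}
Let $N$ be the union of a $\wu$-chain $\seq{N_i : i < \mu^+}$.
\begin{enumerate}
\item\label{e1} Suppose $A\bar b \subseteq P_0 \wu P_1 \lea N$, $A \bar c \subseteq N_j$, and $N_{j+1} \lea N'$. If some $g : P_1 \to N'$ fixes $A$ and sends $\bar b$ to $\bar c$, then $\bar b \equiv_A \bar c$.
\item\label{e2} $\equiv_A$ is an equivalence relation that implies equality of Galois types over $A$. If $\bar b \equiv_A \bar c$ and $\bar d$ is small, there is $\bar e$ with $\bar b\bar d \equiv_A \bar c\bar e$.
\item\label{e3} Suppose $N \lea N^+$ and $N^+$ is also the union of a $\wu$-chain of length $\mu^+$. Then the two relations $\equiv_A$ agree on $N$. For small $A \subseteq N$, each $b \in N^+$ is $\equiv_A$ to an element of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}\
\begin{enumerate}
\item We may take $N' \in \K_\mu$. Fix $h : N' \to N_{j+1}$ over $N_j$. Given $P$, choose $P' \lea N$ in $\K_\mu$ containing $P \cup P_1$, and $k : P' \to P_1$ over $P_0$. Then $hgk \rest P$ is as required.
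\item Reflexivity, transitivity, and the statement about Galois types are immediate. Suppose $\bar b \equiv_A \bar c$. Choose $P_0 \wu P_1 \lea N$ with $A\bar b\bar d \subseteq P_0$, and $g : P_1 \to N$ over $A$ with $g(\bar b) = \bar c$. By (\ref{e1}), $\bar b\bar d \equiv_A \bar c\, g(\bar d)$. Since $g[P_0] \wu g[P_1]$, applying (\ref{e1}) to $g^{-1}$ gives symmetry.
\item For the first assertion, take $P_0 \wu P_1 \lea N$ containing the data and apply (\ref{e1}) in $N^+$ or in $N$. For the second, let $A \subseteq N_j$ and choose $P_0 \wu P_1 \lea N^+$ with $N_{j+1}b \subseteq P_0$. Embed $P_1$ into $N_{j+1}$ over $N_j$ and apply (\ref{e1}) in $N^+$. \qedhere
\end{enumerate}
\end{proof}

Suppose every $N_{i+1}$ is in $\K^\ast$. For $M_0 \lea M \lea N$ with $M_0, M \in \K^\ast$, write $b \downarrow_{M_0} M$ if this holds inside some (equivalently any) large enough $N_{j+1}$. By invariance and monotonicity, it depends only on the $\equiv_M$-class of $b$.

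\begin{defin}\label{lc-def}
$\downarrow$ has \emph{local character at $\mu^+$} if for every $\wu$-chain $\seq{N_i : i < \mu^+}$ with all $N_{i+1}$ in $\K^\ast$ and every global type $\p$, there is $\beta < \mu^+$ such that $b \downarrow_{N_{\beta+1}} N_{\gamma+1}$ whenever $\beta \le \gamma < \mu^+$ and $b$ realizes $\p$ over $N_{\gamma+1}$.
\end{defin}

\begin{lemma}\label{weak-lem}
Assume that $\K^\ast = \K_\mu$, or that $\K^\ast$ is the class of amalgamation bases and (A3) holds. If $\downarrow$ has weak local character at some limit $\sigma < \mu^+$, then it has local character at $\mu^+$.
\end{lemma}
\begin{proof}
Suppose $\seq{N_i : i < \mu^+}$ and $\p$ are a counterexample. All $N_i$ with $i > 0$ are in $\K^\ast$: in the second case, induction shows that $N_\delta$ is a limit model for each limit $\delta$. Choose $\seq{\delta_i : i \le \sigma}$ strictly increasing and continuous, with $\delta_0 = 1$, so that the realizations $b$ of $\p$ over $N_{\delta_{i+1}}$ fail $b \downarrow_{N_{\delta_i+1}} N_{\delta_{i+1}}$. They then fail $b \downarrow_{N_{\delta_i}} N_{\delta_{i+1}}$ too. A realization of $\p$ over $N_{\delta_\sigma}$ contradicts weak local character for the chain $\seq{N_{\delta_i} : i \le \sigma}$.
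\end{proof}

The conclusion of Theorem \ref{main} includes strong, hence weak, local character at $\omega$. This justifies the claims about hypothesis (\ref{h4}) made in the introduction.

The proof of Theorem \ref{main} has two ingredients. A back and forth argument lets us copy a bad chain at stationarily many places of a long chain. A reflection argument shows that at almost all of these places, every type comes from a global type that was already known earlier.

\begin{lemma}\label{bf-lem}
Let $\theta \le \mu$ be regular and let $\seq{M_i : i \le \theta}$ and $\seq{M_i' : i \le \theta}$ be $\wu$-chains, the first one admissible. There is $f : M_\theta \cong M_\theta'$ such that each $M_i'$, $i < \theta$, is contained in $f[M_j]$ for some $j < \theta$.
\end{lemma}
\begin{proof}
We first show that for any $f_0 : M_1 \to M_1'$, the map $f_0 \rest M_0$ extends to an isomorphism $f : M_\omega \cong M_\omega'$ with $M_{n+1}' \subseteq f[M_{n+1}]$ for all $n$.

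Suppose $f_n : M_{n+1} \to M_{n+1}'$ is given. As $f_n[M_n] \wu f_n[M_{n+1}] \lea M_{n+2}'$, there is $g : M_{n+2}' \to M_{n+1}$ such that $gf_n$ is the identity on $M_n$. As $g[M_{n+1}'] \wu g[M_{n+2}'] \lea M_{n+2}$, there is $f_{n+1} : M_{n+2} \to M_{n+2}'$ such that $f_{n+1}g$ is the identity on $M_{n+1}'$. Then $f_{n+1}$ agrees with $f_n$ on $M_n$, and $M_{n+1}' \subseteq f_{n+1}[M_{n+1}]$. Take $f := \bigcup_n f_n \rest M_n$.

Some $f_0$ exists by Remark \ref{wu-rmk}, which settles $\theta = \omega$. For $\theta > \omega$, build increasing isomorphisms $M_j \cong M_j'$ for limit $j \le \theta$, taking unions at limits of limits. Given the isomorphism at $j < \theta$, the model $M_j'$ is an amalgamation base, so $M_{j+1}'$ is universal over it. Thus the isomorphism extends to an embedding $M_{j+1} \to M_{j+1}'$, and the first part takes us to $j+\omega$.
\end{proof}

Say that $a \in U$ has \emph{pattern $(t,\bar\gamma)$ at $\delta$} if $a = t(\bar\gamma,\bar\xi)$, where $t$ is a $\tau(\Phi)$-term, $\bar\gamma\bar\xi$ is strictly increasing, and $\bar\gamma < \delta \le \bar\xi$. Either tuple may be empty. Every element has a pattern at every $\delta < \mu^+$, and there are at most $\mu$ patterns at $\delta$. Linear orders can be amalgamated, so:
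\begin{itemize}
\item[$(\ast)$] If $a$ and $a'$ have a common pattern at $\delta$, then there are a linear order $J \supseteq \mu^+$ and an embedding $U \to F(J)$ that fixes $F(\delta)$ and sends $a$ to $a'$.
\end{itemize}

\begin{lemma}\label{reflect-lem}
Let $N$ be the union of a $\wu$-chain $\seq{N_i : i < \mu^+}$. There are a club $E \subseteq \mu^+$ and an increasing continuous sequence $\seq{\cP_\beta : \beta < \mu^+}$ of small sets of global types such that for $\delta \in E$, every $a \in N$ realizes a member of $\cP_\delta$ over $N_\delta$.
\end{lemma}
\begin{proof}
By (EM) we may assume $N \lea U$. Let $C$ be the club of $\delta$ with $N_\delta \subseteq F(\delta)$. For $\pi = (t,\bar\gamma)$, let $D_\pi$ be the set of $\delta \in C$ at which some element of $N$ has pattern $\pi$.

Suppose $a, a' \in N$ have pattern $\pi$ at $\delta, \delta' \in C$ respectively, with $\delta \le \delta'$. Then both have pattern $\pi$ at $\delta$, so $a \equiv_{N_\delta} a'$ by $(\ast)$ and Lemma \ref{equiv-lem}.(\ref{e1}). Hence if $D_\pi$ is unbounded, there is a global type $\p_\pi$ that is realized over $N_\delta$ by every element of $N$ with pattern $\pi$ at $\delta \in C$.

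Let $\cP_\beta$ consist of the $\p_\pi$ for which $D_\pi$ is unbounded and $\bar\gamma < \beta$. Let $E$ be the club of limit $\delta \in C$ such that $D_\pi \subseteq \delta$ whenever $D_\pi$ is bounded and $\bar\gamma < \delta$. If $\delta \in E$ and $a \in N$ has pattern $\pi$ at $\delta$, then $\delta \in D_\pi$. So $D_\pi$ is unbounded, and $a$ realizes $\p_\pi \in \cP_\delta$ over $N_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the conclusion fails for $\seq{M_i : i \le \alpha}$ and $a \in M^+$, where $M_\alpha \lea M^+ \in \K^\ast$. Passing to a continuous cofinal subchain preserves admissibility and the failure, so assume that $\alpha$ is a regular cardinal. Every $P \in \K_\mu$ embeds into $M_1$, and $M_1 \wu M_2 \in \K^\ast$. Thus every $P \in \K_\mu$ has a weakly universal extension in $\K^\ast$.

Build a $\wu$-chain $\seq{N_i : i < \mu^+}$ with all $N_{i+1}$ in $\K^\ast$, proceeding as follows at each $\delta$ of cofinality $\alpha$. Lemma \ref{bf-lem}, applied to a continuous cofinal subchain, gives $g_\delta : M_\alpha \cong N_\delta$ such that each $N_\beta$, $\beta < \delta$, lies in some $g_\delta[M_i]$, $i < \alpha$. In particular $N_\delta \in \K^\ast$. Choose $N_{\delta+1}$ so that $g_\delta$ extends to an embedding of $M^+$ into it, and let $a_\delta$ be the image of $a$. By invariance and monotonicity,
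\begin{equation}\label{bad}
a_\delta \downarrow_{N_{\beta+1}} N_\delta \text{ fails for all } \beta < \delta.
\end{equation}

Let $E$ and $\seq{\cP_\beta : \beta < \mu^+}$ be as in Lemma \ref{reflect-lem}. For each global type $\p$, let $\beta(\p)$ be given by local character at $\mu^+$. The sets $\cP_\beta$ are small and form a continuous sequence, so there is $\delta \in E$ of cofinality $\alpha$ with $\beta(\p) < \delta$ for all $\p \in \cP_\delta$. Pick $\p \in \cP_\delta$ realized by $a_\delta$ over $N_\delta$, and let $b$ realize $\p$ over $N_{\delta+1}$. Then $b \downarrow_{N_{\beta(\p)+1}} N_{\delta+1}$, hence $b \downarrow_{N_{\beta(\p)+1}} N_\delta$. Since $b \equiv_{N_\delta} a_\delta$, this contradicts (\ref{bad}).
\end{proof}

\section{Existence of weakly universal extensions}\label{exist-sec}

We fix a self-similar linear order of the kind used in \cite[\S 1.3]{sv}. Let $G$ consist of the negative integers followed by the ordinals below $\mu$. Let $R$ be the set of eventually zero sequences in ${}^\omega G$, ordered lexicographically. Then $|R| = \mu$, and the sequences with a given first entry form a convex copy of $R$. Consequently:
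\begin{enumerate}
\item[(R1)] $R$ has no least element, and $R$ embeds below any of its points.
\item[(R2)] For $\xi < \mu^+$, the sum of $\xi$ copies of $R$ embeds into $R$.
\end{enumerate}
Here (R2) follows by induction, since any $\xi$ with $1 < \xi < \mu^+$ is the sum of a sequence of smaller ordinals of length at most $\mu$. Let $L$ be the sum of $\mu^+$ copies of $R$, and let $L_\beta$ consist of the first $\beta$ copies.

The first case below adapts the proof of the existence of universal extensions in \cite[\S 1.3]{sv}. The second adapts the standard direct limit construction of universal extensions from stability.

\begin{proof}[Proof of Theorem \ref{existence}]
Assume first that $\K$ is categorical in $\mu^+$, and that $M$ has no weakly universal extension. Build an increasing continuous chain $\seq{N_i : i < \mu^+}$ in $\K_\mu$ such that $N_0 = M$ and $N_{i+1}$ does not embed into $N_i$ over $M$. The union has size $\mu^+$, so we may assume it is $F(L)$. Choose successively $\beta$, $i$, $\gamma$ such that
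$$M \subseteq F(L_\beta), \qquad F(L_{\beta+1}) \subseteq N_i, \qquad N_{i+1} \subseteq F(L_\gamma).$$
By (R2), $L_\gamma$ embeds into $L_{\beta+1}$ over $L_\beta$. So $N_{i+1}$ embeds into $N_i$ over $M$, a contradiction.

Now assume $\mu = \aleph_0$.

\smallskip
\noindent{\bf Claim:} Each $M \in \K_\mu$ has an extension $M' \in \K_\mu$ such that whenever $M' \lea N \in \K_\mu$ and $a \in N$, there are $N' \in \K_\mu$ extending $N$ and $k : N \to N'$ over $M$ with $k(a) \in M'$.

\smallskip
\noindent{\bf Proof of Claim:} If not, build an increasing continuous chain $\seq{N_i : i < \omega_1}$ starting at $M$, and $a_i \in N_{i+1}$, such that $N_{i+1}$ and $a_i$ refute the choice $M' = N_i$. We may assume the chain lies in $U$ and $M \subseteq F(\delta)$. Some $a_i$ and $a_j$, $i < j$, have a common pattern at $\delta$. By $(\ast)$, $N_{j+1}$ embeds over $M$ into a countable extension of itself so that $a_j$ goes to $a_i \in N_j$. This contradicts the choice of $a_j$. \hfill $\dag_{\text{Claim}}$

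\smallskip
Let $M_0 := M$, $M_{n+1} := M_n'$, and $M_\omega := \bigcup_n M_n$. Let $N^0 = \{c_n : n < \omega\}$ be a countable extension of $M_\omega$. By the Claim, choose countable $N^{n+1}$ extending $N^n$ and $k_n : N^n \to N^{n+1}$ over $M_n$ with $k_n \cdots k_0(c_n) \in M_{n+1}$. Let $h_n : N^n \to N^\omega$ be the direct limit of the maps $k_n$. Then $h := \bigcup_n h_n \rest M_n$ embeds $M_\omega$ into $N^\omega$, and $h_0[N^0] \subseteq h[M_\omega]$. By coherence, $h^{-1}h_0$ embeds $N^0$ into $M_\omega$ over $M$. Thus $M \wu M_\omega$.
\end{proof}

\section{Coheir and splitting}\label{split-sec}

\begin{defin}
Let $M_0 \lea M$ be in $\K_\mu$ and $p \in \gS(M)$.
\begin{enumerate}
\item $p$ is a \emph{$(<\kappa)$-coheir over $M_0$} if $p \rest B$ is realized in $M$ by an element of $M_0$ whenever $B \subseteq M$ and $|B| < \kappa$ (compare \cite{bg}).
\item For $X \lea D$ in $\K_\mu$, $X$ is \emph{decided in $D$} if any two extensions of $D$ in $\K_\mu$ can be amalgamated over $X$.
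\item $p$ \emph{splits over $M_0$} if there are $M_0 \lea X \lea D \lea M$ with $X$ decided in $D$, and $f : D \to M$ over $M_0$, such that $f(p \rest X) \ne p \rest f[X]$.
\end{enumerate}
\end{defin}

If $X \wu D$, or if $X$ is an amalgamation base, then $X$ is decided in $D$. Taking $X = D$ an amalgamation base gives the usual witnesses to $\mu$-splitting. Both $(<\kappa)$-coheir and nonsplitting are independence relations on $\K_\mu$.

Throughout this section, $N$ is the union of a $\wu$-chain $\seq{N_i : i < \mu^+}$. For coheir we use Shelah's argument that an order produces many types (see \cite{vas17} for a version with amalgamation).

\begin{proof}[Proof of Theorem \ref{instances}.(\ref{i-coheir})]
Let $\theta \in [\kappa,\mu]$ be infinite and regular, and let $\p$ be a global type. We use the notation of the proof of Lemma \ref{reflect-lem}. At each $\delta \in E$, $\p$ agrees over $N_\delta$ with a member of $\cP_\delta$. By Fodor's lemma, $\p = \p_\pi$ for some $\pi = (t,\bar\gamma)$. Choose $\alpha > \mu$ of cofinality $\theta$, above $\bar\gamma$, such that for each $\beta < \alpha$ the model $N_\alpha$ has an element $t(\bar\gamma,\bar\xi)$ with $\beta \le \bar\xi < \alpha$. It suffices to show that for $B \subseteq N$ of size less than $\kappa$, the Galois type of $\p$ over $B$ is realized in $N_\alpha$.

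Take $X \subseteq \mu^+$ with $|X| < \theta$ and $B \subseteq F(X)$. Take $\beta \in [\mu,\alpha)$ above $\bar\gamma$ and $X \cap \alpha$. Let $a = t(\bar\gamma,\bar\xi) \in N_\alpha$ with $\beta \le \bar\xi < \alpha$. Let $a' = t(\bar\gamma,\bar\xi') \in N$ realize $\p$ over $B$, with $\bar\xi'$ above $\alpha$ and $X$. Suppose towards a contradiction that $\gtp(a/B;U) \ne \gtp(a'/B;U)$.

There is a linear order $J$ with a subset $J_0$ of size at most $\mu$ such that $|J \setminus J_0| = \mu^+$ and $J_0$ has a point between any two points of $J \setminus J_0$. (Let $\sigma$ be least with $2^\sigma > \mu$. In the lexicographic order ${}^\sigma 2$, take the eventually zero sequences and $\mu^+$ others.) Put $I := \beta + \sum_{j \in J} I_j$, where $I_j$ is a copy of $X \setminus \alpha$ for $j \in J_0$ and a copy of $\bar\xi$ otherwise. In $F(I)$ we obtain copies $B_k$ of $B$ for $k \in J_0$, and copies $a_j$ of $a$ for $j \in J \setminus J_0$.

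If $j < k < j'$, then $a_jB_k$ has the Galois type of $aB$ over $\emptyset$, and $a_{j'}B_k$ has that of $a'B$. Hence the $a_j$ have pairwise distinct Galois types over the small set $\bigcup_k B_k$. But $F(I)$ embeds into $U$, which by $(\ast)$ realizes at most $\mu$ Galois types over any small set.
\end{proof}

For splitting, we show that global types are invariant over small models as soon as countable coherent sequences of types are realized. We then verify the latter in the two remaining cases of Theorem \ref{instances}.

\begin{defin}\
\begin{enumerate}
\item A global type $\p$ is \emph{invariant over $N_\beta$} if $a\bar d \equiv_{N_\beta} a\bar e$ whenever $\bar d \equiv_{N_\beta} \bar e$ and $a$ realizes $\p$ over $N_\beta\bar d\bar e$.
\item $N$ is \emph{$\omega$-compact} if there is a club $C^\ast \subseteq \mu^+$ with the following property. Whenever $\seq{\alpha_n : n < \omega}$ is strictly increasing in $C^\ast$ and $b_{n+1} \equiv_{N_{\alpha_n}} b_n$ for all $n$, there is $b \in N$ with $b \equiv_{N_{\alpha_n}} b_n$ for all $n$.
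\end{enumerate}
\end{defin}

\begin{lemma}\label{inv-lem}
If $N$ is $\omega$-compact, then every global type is invariant over some $N_\beta$.
\end{lemma}
\begin{proof}
Suppose $\p$ is not invariant over any $N_\beta$. We identify small sets with enumerations of them. Call $(A,b)$ \emph{$\p$-like} if $Ab \equiv A'b'$ for some $A'$ and some $b'$ realizing $\p$ over $A'$. Lemma \ref{equiv-lem}.(\ref{e2}) is used repeatedly below.

\smallskip
\noindent{\bf Claim:} Let $(A,b)$ be $\p$-like.
\begin{enumerate}
\item For small $B \supseteq A$, there is $c \equiv_A b$ with $(B,c)$ $\p$-like.
\item There are a small $B \supseteq A$ and $c_0, c_1 \equiv_A b$ such that both $(B,c_\ell)$ are $\p$-like and $c_0 \not\equiv_B c_1$.
\item For any small set $\mathcal{Q}$ of global types and all large enough $\beta < \mu^+$, there is $c \equiv_A b$ such that $(N_\beta,c)$ is $\p$-like and $c$ realizes no member of $\mathcal{Q}$ over $N_\beta$.
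\end{enumerate}

\smallskip
\noindent{\bf Proof of Claim:} Fix $A'$, $b'$ as in the definition.
\begin{enumerate}
\item Find $B'$ with $AB \equiv A'B'$, let $c'$ realize $\p$ over $B'$, and find $c$ with $Bc \equiv B'c'$. Then $Ac \equiv A'c' \equiv A'b' \equiv Ab$.
\item Witnesses for $(A',b')$ can be carried over to $(A,b)$, so assume $b$ realizes $\p$ over $A$. Let $A \subseteq N_\beta$. There are $\bar d \equiv_{N_\beta} \bar e$ and $c_0$ realizing $\p$ over $N_\beta\bar d\bar e$ with $c_0\bar d \not\equiv_{N_\beta} c_0\bar e$. Find $c_1$ with $c_1\bar d \equiv_{N_\beta} c_0\bar e$, and put $B := N_\beta\bar d$.
\item Choose $\gamma$ such that $A \subseteq N_\gamma$ and distinct members of $\mathcal{Q}$ already differ over $N_\gamma$. Apply (1), then (2), then (1). For all large $\beta$, this gives $\p$-like pairs $(N_\beta,c_0)$ and $(N_\beta,c_1)$ with $c_\ell \equiv_A b$, $c_0 \equiv_{N_\gamma} c_1$, and $c_0 \not\equiv_{N_\beta} c_1$. By the choice of $\gamma$, at most one of $c_0$, $c_1$ realizes a member of $\mathcal{Q}$ over $N_\beta$. \hfill $\dag_{\text{Claim}}$
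\end{enumerate}

\smallskip
Take $E$ and $\cP_\beta$ from Lemma \ref{reflect-lem}, and $C^\ast$ witnessing $\omega$-compactness. Start with $\alpha_0 \in E \cap C^\ast$ and $b_0$ realizing $\p$ over $N_{\alpha_0}$. Using the Claim, choose increasing $\alpha_n \in E \cap C^\ast$ and $b_n$ such that:
\begin{itemize}
\item $(N_{\alpha_n},b_n)$ is $\p$-like and $b_{n+1} \equiv_{N_{\alpha_n}} b_n$;
\item $b_{n+1}$ realizes no member of $\cP_{\alpha_n}$ over $N_{\alpha_{n+1}}$.
\end{itemize}
Let $\delta := \sup_n \alpha_n \in E$, and let $b$ be given by $\omega$-compactness. Then $b$ realizes no member of $\cP_\delta = \bigcup_n \cP_{\alpha_n}$ over $N_\delta$, contrary to Lemma \ref{reflect-lem}.
\end{proof}

\begin{lemma}\label{limit-lem}
Let $\seq{X_n : n < \omega}$ and $\seq{D_n : n < \omega}$ be increasing chains in $\K_\mu$ with $X_n \lea D_n \lea N$. Suppose that $X := \bigcup_n X_n$ is decided in $D := \bigcup_n D_n$, and that $b_{n+1} \equiv_{D_n} b_n$ for all $n$. Then there is $b \in N$ with $b \equiv_{X_n} b_n$ for all $n$.
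\end{lemma}
\begin{proof}
Inductively choose $P_n^0 \wu P_n \lea N$ with $D_nb_n \subseteq P_n^0$, and $k_n : P_n \to P_{n+1}$ over $D_n$ with $k_n(b_n) = b_{n+1}$. Let $h_n : P_n \to P$ be the direct limit. After renaming, $h_n$ fixes $D_n$ and $D \lea P$.

Choose $j$ with $D \lea N_j$. Since $X$ is decided in $D$, $P$ embeds over $X$ into an extension of $N_{j+1}$ in $\K_\mu$. That extension embeds into $N_{j+1}$ over $N_j$, so there is $e : P \to N$ over $X$. Put $b := eh_0(b_0)$. The map $eh_n : P_n \to N$ fixes $X_n$ and sends $b_n$ to $b$. Now use Lemma \ref{equiv-lem}.(\ref{e1}).
\end{proof}

\begin{lemma}\label{compact-lem}
Under the hypothesis of Theorem \ref{instances}.(\ref{i-ab}) or of Theorem \ref{instances}.(\ref{i-cat}), $N$ is $\omega$-compact.
\end{lemma}
\begin{proof}
In the first case, the union of every $\wu$-chain of length $\omega$ is an amalgamation base, by Lemma \ref{bf-lem}. Apply Lemma \ref{limit-lem} with $X_n = D_n = N_{\alpha_n}$.

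Assume now that $\K$ is categorical in $\mu^+$. Every model of size $\mu^+$ is then isomorphic to $N$, so it is the union of a $\wu$-chain of length $\mu^+$. We may assume $N = F(L)$, with $L$ as in Section \ref{exist-sec}. Let $C^\ast$ be the club of $\delta > 0$ with $N_\delta = F(L_\delta)$. Put $N^+ := F(R+L)$, where a new copy of $R$ is placed below $L$. By Lemma \ref{equiv-lem}.(\ref{e3}), we may compute $\equiv$ in $N^+$.

\smallskip
\noindent{\bf Claim 1:} $F(L_\delta) \wu F(R+L_\delta)$ for $0 < \delta < \mu^+$.

\smallskip
\noindent{\bf Proof of Claim 1:} The model $F(L+L_\delta)$ is the union of a $\wu$-chain of length $\mu^+$. So for some $\beta < \mu^+$, $F(L_\beta+L_\delta)$ is weakly universal over the right-hand $F(L_\delta)$. By (R2), it embeds into $F(R+L_\delta)$ over $F(L_\delta)$. Now use Remark \ref{wu-rmk}. \hfill $\dag_{\text{Claim 1}}$

\smallskip
\noindent{\bf Claim 2:} If $0 < \alpha < \mu^+$, $b, b' \in N$, and $b \equiv_{F(L_\alpha)} b'$, then $b \equiv_{F(R+L_\alpha)} b'$.

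\smallskip
\noindent{\bf Proof of Claim 2:} Take a finite $s \subseteq L$ with $b, b' \in F(s)$, and $q \in L_1$ below all of $s$. By (R1) and (R2), $R+R$ embeds into the part of $L_1$ below $q$. So there is an order embedding $R+L \to L$ that fixes every point $\ge q$ and sends all other points below $q$. It induces $g : N^+ \to N$ with $g(b) = b$, $g(b') = b'$, and $g[F(R+L_\alpha)] \subseteq F(L_\alpha)$. Since $g$ is defined on all of $N^+$, it sends each small sequence to an $\equiv$-equivalent one. If $\bar d$ enumerates $F(R+L_\alpha)$, we get
$$\bar d\, b \equiv g(\bar d)\, b \equiv g(\bar d)\, b' \equiv \bar d\, b',$$
where the middle equivalence is the hypothesis. \hfill $\dag_{\text{Claim 2}}$

\smallskip
Let $\alpha_n \in C^\ast$ and $b_n$ be as in the definition of $\omega$-compactness, and let $\delta := \sup_n \alpha_n$. By the two claims, Lemma \ref{limit-lem} applies in $N^+$ to $X_n := F(L_{\alpha_n})$ and $D_n := F(R+L_{\alpha_n})$. It gives $b \in N^+$ with $b \equiv_{N_{\alpha_n}} b_n$ for all $n$. By Lemma \ref{equiv-lem}.(\ref{e3}), we can replace $b$ by an element of $N$ equivalent to it over $N_\delta$.
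\end{proof}

\begin{proof}[Proof of Theorem \ref{instances}.(\ref{i-ab}) and (\ref{i-cat})]
Let $\p$ be a global type. By Lemmas \ref{compact-lem} and \ref{inv-lem}, it is invariant over some $N_\beta$. Let $\gamma > \beta$, let $b$ realize $\p$ over $N_\gamma$, and put $p := \gtp(b/N_\gamma;N)$. By monotonicity it is enough to show that $p$ does not split over $N_\beta$.

Let $N_\beta \lea X \lea D \lea N_\gamma$ with $X$ decided in $D$, and let $f : D \to N_\gamma$ fix $N_\beta$. The model $N_{\gamma+1}$ extends $D$ in two ways, by inclusion and through $f$. Amalgamating these over $X$ gives $N'$ extending $N_{\gamma+1}$ and $g : N_{\gamma+1} \to N'$ with $g \rest X = f \rest X$. Let $\bar x$ enumerate $X$. By Lemma \ref{equiv-lem}.(\ref{e1}), $\bar x \equiv_{N_\beta} f(\bar x)$. By invariance, $b\bar x \equiv_{N_\beta} b f(\bar x)$. So $f \rest X$ extends to an embedding into $N$ that fixes $b$, and therefore $f(p \rest X) = p \rest f[X]$.
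\end{proof}

\end{document}
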